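\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
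\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}

\title{Mirror symmetry for the derived category of an elliptic Hopf surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ward associated Fukaya categories of Lagrangians in $\R\times(S^1)^3$ to a family of elliptic Hopf surfaces $S$, and matched line bundles on $S$ with Lagrangian sections in cohomological degree zero. We prove mirror symmetry for the whole derived category: $D^b\Coh S$ is the fiber product of two partially wrapped Fukaya categories over a fully wrapped one. The wrapped categories are defined over $\C$ by a presentation that involves only convergent counts of triangles, and we prove that over the Novikov field this presentation recovers Ward's $A_\infty$ categories. We also show that the unwrapped Fukaya category converges and is equivalent to the subcategory generated by line bundles. We deduce that the embedding of $D^b\Coh S$ in the unwrapped category conjectured by Ward does not exist.
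\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $\tau$ in the upper half plane and put $q=e^{2\pi i\tau}$. The Hopf surface $(\C^2\setminus\{0\})/q^{\Z}$ is diffeomorphic to $S^1\times S^3$, so it has no K\"ahler metric. It is nevertheless fibered over $\P^1$ in copies of the elliptic curve $E=\C^*/q^{\Z}$. Removing two fibers leaves $\C^*\times E$, whose mirror is
\[ Y=\bigl(\R\times(\R/\Z)^3,\ dt\wedge d\phi_t+ds\wedge d\phi_s\bigr). \]
Our aim is to describe all coherent sheaves on the Hopf surface in terms of Floer theory in $Y$.

We work with the family of surfaces studied by Ward \cite{W}. Let $\A=((m_0,k_0),(m_\infty,k_\infty))$ be a pair of primitive integer vectors with $m_0,m_\infty>0$, and let $S_\tau(\A)$ be obtained from $\P^1\times E$ by logarithmic transformations with these parameters over $0$ and $\infty$. Put $n=m_0k_\infty+m_\infty k_0$. The surface is algebraic if $n=0$, and is a Hopf surface otherwise. The classical Hopf surface has $\A=((1,0),(1,1))$. Ward constructs an $A_\infty$ category $\F(\A)$ over the Novikov field $\Lambda$ from Lagrangians in $Y$ on which
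\begin{equation}\label{bc}
m_0\phi_t+k_0\phi_s\equiv0\quad(t\ll0),\qquad -m_\infty\phi_t+k_\infty\phi_s\equiv0\quad(t\gg0).
\end{equation}
Substituting $e^{2\pi i\tau\lambda}$ for the power $T^\lambda$ of the Novikov variable gives a $\C$-linear cohomology category $H^0\F_\tau(\A)$. Her main theorem is that, for $n\neq0$, there is a fully faithful functor
\[ \Phi_\A:\Pic S_\tau(\A)\to H^0\F_\tau(\A). \]
She offers it as evidence for the following statement.

\begin{conj}[{\cite[Conjecture 1.0.1]{W}}]
The category $D^b\Coh S_\tau(\A)$ embeds fully faithfully in $D^\pi\F_\tau(\A)$.
\end{conj}

Ward also proposes a route to the conjecture \cite[\S1.3]{W}. Cover $S_\tau(\A)$ by the complements $U_0$ and $U_\infty$ of the fibers over $\infty$ and $0$; they meet in $U=\C^*\times E$. Dropping one or both of the conditions \eqref{bc} gives partially wrapped categories $\F_0,\F_\infty$ and a fully wrapped category $\F_U$, with localization functors $\F_0\to\F_U\leftarrow\F_\infty$. As in her proposal, we take the objects of these three categories to be linear Lagrangian sections. She expects that both sides of the conjecture are obtained by gluing along this diagram.

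Our first theorem shows that gluing does produce the entire derived category. The $\C$-linear wrapped categories that appear in it are explained in Section~\ref{conv}.

\begin{main}\label{A}
For every $\A$ and $\tau$ there is an equivalence of $\C$-linear dg categories
\[ D^b\Coh S_\tau(\A)\ \simeq\ D^\pi\F_{\tau,0}\times_{D^\pi\F_{\tau,U}}D^\pi\F_{\tau,\infty}, \]
where the right side is the homotopy fiber product. For $n\ne0$ it sends a line bundle $\L$ to the object formed by the localizations of $\Phi_\A(\L)$.
\end{main}

The theorem covers, for instance, the rank two bundles of \cite{Mo}, which are not generated by line bundles and torsion sheaves \cite[Appendix A]{W}. The next theorem identifies the unwrapped category, with all of its higher products.

\begin{main}\label{B}
Let $n\neq0$. The $A_\infty$ structure of $\F(\A)$ has a model in which all operations are finite sums, so it specializes to a $\C$-linear $A_\infty$ category $\F_\tau(\A)$. The functor $\Phi_\A$ extends to an equivalence of dg categories between the thick subcategory of $D^b\Coh S_\tau(\A)$ generated by line bundles and $D^\pi\F_\tau(\A)$.
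\end{main}

Thus the unwrapped category is only part of the fiber product. No other choice of functor can repair this.

\begin{main}\label{C}
For $n\neq0$ there is no fully faithful functor $D^b\Coh S_\tau(\A)\to D^\pi\F_\tau(\A)$.
\end{main}

So the conjecture fails for every Hopf surface in the family, and Theorem~\ref{A} takes its place. For the algebraic surfaces the conjecture is true, with the convention of Section~\ref{conv}; see Proposition~\ref{alg}.

The closest earlier work is \cite{W}. We take from it the categories, the calculations in degree zero, and the plan of gluing. The two obstacles to that plan named there, the higher products and the generation of restricted sheaves, are removed by Theorem~\ref{D} and Proposition~\ref{gen}. Proofs of mirror symmetry by gluing appear in work of Lee \cite{Lee} and, recently, of Pascaleff \cite{Pa}. The idea that the degree zero products of an ample sequence control an $A_\infty$ structure goes back to Polishchuk \cite{Po}. Our Lemma~\ref{pres} is a variant of the arguments with ample sequences of Bondal--Orlov \cite{BO} and Lunts--Orlov \cite{LO}. We also use mirror symmetry for the two-torus \cite{PZ,AS,LP}, and Abouzaid's device of local systems of infinite rank \cite{Ab}.

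\subsection{Mirror symmetry for compact surfaces}
When $n\neq0$, the conditions \eqref{bc} force every object of $\F(\A)$ to be the product of an arc in the $(t,\phi_t)$ cylinder with a horizontal circle in the $(s,\phi_s)$ torus. The category then splits into uncountably many orthogonal blocks, indexed by the height and holonomy of the circle. Within a block, Floer theory is exact. We determine the block by equipping the circle with its universal local system, which moves the relevant morphisms into degree zero, and by counting one quadrilateral. The answer is the category of sheaves on $\X\times\Gm$ supported on $\X\times\{1\}$, where $\X$ is the base orbifold of the elliptic fibration. It is too small to contain both the line bundles and the points of $S_\tau(\A)$.

\subsection{The wrapped categories and convergence}\label{conv}
In \cite{W} the wrapped categories are $A_\infty$ categories over $\Lambda$, but over $\C$ only their cohomology categories are defined. We therefore have to give a meaning to $D^\pi\F_{\tau,\bullet}$, for $\bullet\in\{0,\infty,U\}$.

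Each linear section has a degree, mirror to the degree of a line bundle on an elliptic fiber. Form the dg category of bounded complexes over the ordinary category $H^0\F_\bullet$. Divide by the complexes $C$ for which $\Hom(L,C)$ is exact for all $L$ of sufficiently negative degree, and split idempotents. Call the result $\cD(H^0\F_\bullet)$. The only holomorphic polygons that enter this construction are triangles.

\begin{main}\label{D}
Over $\Lambda$ there are canonical equivalences $\cD(H^0\F_\bullet)\simeq D^\pi\F_\bullet$, compatible with the localization functors.
\end{main}

The counts of triangles converge, so we set $D^\pi\F_{\tau,\bullet}=\cD(H^0\F_{\tau,\bullet})$. Any $\C$-linear $A_\infty$ model with the same products in degree zero, and with the vanishing property and exact triangles that we establish over $\Lambda$, gives the same category (Corollary~\ref{open}).

We do not prove that the series defining the higher products of the wrapped categories converge term by term; Theorem~\ref{D} is what replaces this. Nor do we represent each sheaf by a single embedded Lagrangian. Theorems~\ref{B} and~\ref{C} do not depend on the convention just made.

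\subsection{Organization}
Section~\ref{setup} recalls the surfaces, the Fukaya categories, and the results of \cite{W} that we use. Section~\ref{ainf} contains two lemmas on $A_\infty$ structures, one algebraic and one geometric. Section~\ref{bside} treats the complex side. Theorem~\ref{D} is proved in Section~\ref{opensec}, Theorems~\ref{B} and~\ref{C} in Section~\ref{compact}, and Theorem~\ref{A} in Section~\ref{diagrams}.

\section{The surfaces and their Fukaya categories}\label{setup}

\subsection{Logarithmic transformations}
For a primitive vector $(m,k)$ with $m>0$, the $m$th roots of unity act freely on $\C\times E$ by $\zeta\cdot(v,w)=(\zeta v,\zeta^{-k}w)$. Let $D(m,k)$ be the quotient. The formulas $z=v^m$, $x=v^kw$ identify its open subset $\{v\ne0\}$ with $U=\C^*\times E$. The surface $S=S_\tau(\A)$ is the union of $U_0=D(m_0,k_0)$ and $U_\infty=D(m_\infty,k_\infty)$ along $U$, with $z^{-1}$ in place of $z$ in the second chart.

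There is a smooth map $\pi:S\to\X$ with fiber $E$, where $\X$ is the orbifold projective line with points $0,\infty$ of orders $m_0,m_\infty$. Let $D_0,D_\infty$ be the reduced fibers over these points. The group $\Pic\X$ is generated by $\O([0])$ and $\O([\infty])$, of degrees $1/m_0$ and $1/m_\infty$. We write $M(a,b)=M\otimes\O(a[0]+b[\infty])$.

The second projection induces $\rho:D(m,k)\to E'$, where $E'=\C^*/q^{m\Z}$ is the quotient of $E$ by the $m$th roots of unity. Let $\cC_0$ and $\cC_\infty$ be the categories of line bundles on $U_0$ and $U_\infty$ that are pulled back under the respective maps $\rho$. Let $\cC_U$ be the full subcategory of line bundles on $U$ that are restrictions of these. The \emph{degree} of any of these bundles is its degree on a general fiber $E$.

\subsection{Fukaya categories}
We summarize \cite[\S\S4--6]{W}. An object is a graded Lagrangian with a unitary local system of rank one. Its lifts to $\R^4=T^*\R^2$ are graphs of differentials $dh$, with $h(t,s)$ of degree at most two at each end. Generators of a Floer complex $CF^*(L,L')$ are critical points of the differences $h-h'$, graded by Morse index.

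For each object $L$ one chooses Hamiltonian perturbations $L^0,L^1,\dots$. At an end that carries a condition \eqref{bc} the Hamiltonian of $L^i$ is $\epsilon_i|t|$, where the $\epsilon_i>0$ increase and stay below the corresponding $1/m$. At a wrapped end it is close to $\alpha_it^2$, with $\alpha_i\to\infty$. The Floer complexes $CF^*(L^i,(L')^j)$ for $i>j$, completed in the wrapped cases, form a directed $A_\infty$ category. The Fukaya category is its localization at the continuation elements, as in \cite{GPS}, and
\[ H^*\hom(L,L')=\varinjlim_i HF^*(L^i,(L')^j). \]
In $\F(\A)$ the transition maps are isomorphisms. The result does not depend on the perturbations or the almost complex structures \cite[\S6.2]{W}, so each calculation below may be made with choices adapted to it.

A \emph{linear section} of type $(m,k)$ is given by
\[ h=-\frac{d}{2m}u^2-\eta u,\qquad u=ms-kt,\quad d\in\Z,\quad\eta\in\R, \]
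with any unitary local system. Its \emph{degree} is $md$. It is an object of $\F((m,k),(m,-k))$, and there are localization functors from this category to the partially wrapped category $\F(m,k)$, and from there to the fully wrapped category \cite[\S6.3]{W}. We let $\F_0\subset\F(m_0,k_0)$ and $\F_\infty\subset\F(m_\infty,k_\infty)$ be the full subcategories of linear sections. We let $\F_U$ be the full subcategory of the fully wrapped category on their images; for $\F_\infty$ one first interchanges the two ends of $Y$.

\subsection{Mirror symmetry in degree zero}
We use the following two results.

\begin{thm}[{\cite[Theorems 1.0.3 and 1.0.4]{W}}]\label{W1}
There are degree-preserving equivalences $\cC_\bullet\simeq H^0\F_{\tau,\bullet}$ for $\bullet\in\{0,\infty,U\}$, which carry restriction to localization. For $n\neq0$ they are also compatible with $\Phi_\A$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.0.2 and \S\S4.2, 5.7, 7.3, 9]{W}}]\label{W2}
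Let $n\neq0$.
\begin{enumerate}
\item[(a)] Up to shift and a Hamiltonian isotopy that is stationary at the ends, each object of $\F(\A)$ is a product $\{\phi_t=\gamma(t),\ \phi_s=c\}$ with holonomy $e^{2\pi i\theta}$. Here $\gamma=\gamma_\pm$ for $\pm t\gg0$, and $m_0\gamma_-+k_0c$ and $-m_\infty\gamma_++k_\infty c$ are integers.
\item[(b)] Objects with different $(c,\theta)\in(\R/\Z)^2$ have vanishing Floer cohomology.
\item[(c)] The functor $\Phi_\A$ is fully faithful and attains all the data $(\gamma_-,\gamma_+,c,\theta)$. Twisting a line bundle by $\O(aD_0+bD_\infty)$ fixes $(c,\theta)$ and adds $(a/m_0,-b/m_\infty)$ to $(\gamma_-,\gamma_+)$.
\end{enumerate}
\end{thm}

The last assertions are read off from Ward's formula for $\Phi_\A$. She labels line bundles by $(f,g,e^{2\pi i(\tau\lambda+\theta)})$, with $m_0f+k_0g$ and $-m_\infty f+k_\infty g$ integral, and sets
\[ (\gamma_-,\gamma_+,c)=(f+\lambda k_0/m_0,\ f-\lambda k_\infty/m_\infty,\ g-\lambda). \]
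This linear map is invertible because $n\ne0$. The labels $(f,g,\lambda)$ of $\O(D_0)$ and $\O(D_\infty)$ are $(k_\infty,m_\infty,m_\infty)/n$ and $(-k_0,m_0,m_0)/n$.

\section{$A_\infty$ structures}\label{ainf}

\subsection{Presentations}
Let $\cC$ be a linear category over a field, with a real-valued function $\deg$ on its objects. Let $K(\cC)$ be the dg category of bounded complexes of finite direct sums of objects of $\cC$. Let $\cN$ be the thick subcategory of those $C$ for which the complex $\Hom(X,C)$ is exact whenever $\deg X$ is sufficiently negative. We write $\cD(\cC)$ for the split closure of the dg quotient $K(\cC)/\cN$ \cite{Dr}.

\begin{defn}
An $A_\infty$ category $\cA$ with a degree function is \emph{ample} if:
\begin{enumerate}
\item[(i)] $H^i\hom(X,X')=0$ for $i<0$, and also for $i>0$ when $\deg X<\deg X'$;
\item[(ii)] for every object $X$ and every $N$ there is a distinguished triangle $X''\to X'\to X\to X''[1]$ in $D^\pi\cA$ in which $X'$ and $X''$ are finite sums of objects of degree less than $N$.
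\end{enumerate}
\end{defn}

\begin{lemma}\label{pres}
If $\cA$ is ample, there is a canonical equivalence $\cD(H^0\cA)\simeq D^\pi\cA$ that is the identity on $H^0\cA$. It is natural for $A_\infty$ functors between ample categories.
\end{lemma}

\begin{proof}
We may assume that $\cA$ is a dg category. By (i), its truncation $\cA^{\le0}$ is quasi-equivalent to $H^0\cA$. The inclusion $\cA^{\le0}\to\cA$ therefore induces a functor
\[ Q:K=K(H^0\cA)\to D^\pi\cA, \]
natural in $\cA$. Say that a complex $Z$ lies \emph{below} $C$ if every object occurring in $Z$ has smaller degree than every object occurring in $C$. By (i) and the five lemma,
\begin{equation}\label{below}
\Hom_K(Z,C[i])\xrightarrow{\ \sim\ }\Hom(QZ,QC[i])\quad\text{for all $i$, if $Z$ lies below $C$.}
\end{equation}

Call a morphism $Z\to C$ in $K$ a \emph{resolution} if $Q$ inverts it. We claim that every $C$ has resolutions whose terms have degree less than any given $N$. For a single object $X$, take $Z=[X''\to X']$ from (ii). Since $\Hom(X''[1],X)=0$, the map $X'\to X$ has only one extension to $QZ$, and this is an isomorphism by (ii). A general $C$ is the cone of a map $C_1\to C_2$ of shorter complexes. By induction, choose a resolution $Z_2\to C_2$, and then a resolution $Z_1\to C_1$ with $Z_1$ below both $Z_2$ and $C_2$, all terms having degree less than $N$. By \eqref{below}, the composite $Z_1\to C_2$ lifts to $Z_2$. The induced map $\Cone(Z_1\to Z_2)\to C$ is the required resolution.

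If $QC=0$, then $C\in\cN$ by \eqref{below}. Conversely, if $C\in\cN$, a resolution by sufficiently negative objects is zero in $K$, so $QC=0$. Thus $\cN=\ker Q$. In particular $\cN$ is preserved by functors between ample categories, and resolutions become invertible in $K/\cN$.

Given a morphism $QC\to QC'$, choose a resolution $Z\to C$ below $C'$. By \eqref{below} the morphism comes from a roof $C\leftarrow Z\to C'$. If a roof $C\leftarrow C_1\to C'$ is sent to zero, choose a resolution $Z\to C_1$ below $C'$; then $Z\to C'$ vanishes by \eqref{below}. So $K/\cN\to D^\pi\cA$ is fully faithful. Its image contains $\cA$, and hence split-generates.
\end{proof}

\subsection{$J$-holomorphic polygons}\label{polygons}
Given $(m,k)$, put
\begin{equation}\label{coords}
\psi=\phi_t+\tfrac km\phi_s,\qquad u=ms-kt,\qquad p=\tfrac1m\phi_s .
\end{equation}
Then $\omega=dt\wedge d\psi+du\wedge dp$. We give $\R^4$ the \emph{product} complex structure, with holomorphic coordinates $t+i\psi$ and $u+ip$.

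In the unwrapped categories we perturb product Lagrangians by Hamiltonians $B_i(t)+\chi(t)g_i(u)$. Here $B_i'=\pm\epsilon_i$ for $\pm t\ge1$, the function $\chi$ has compact support and equals $1$ on $[-2,2]$, and $g_i$ is periodic. We take $g_i$ small compared with the distance from $\epsilon_i$ to the other $\epsilon_j$. The lifts of perturbations with distinct indices then satisfy the hypotheses of the next lemma.

\begin{lemma}\label{split}
Let $L_0,\dots,L_d\subset\C\times\C$ be Lagrangians that agree over $|t|\le2$ with products $\gamma_i\times\lambda_i$, where $\gamma_i$ is a graph over the $t$-axis and is horizontal for $1\le|t|\le2$. Suppose that over each of the regions $t\ge1$ and $t\le-1$ their projections to the first factor lie in pairwise disjoint horizontal strips. Then every holomorphic polygon with boundary on the $L_i$ lies over $|t|\le1$. It is thus a pair of polygons, with boundary on the $\gamma_i$ and on the $\lambda_i$.
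\end{lemma}

\begin{proof}
Let $f$ be the first component. Its corners lie in $|t|<1$, so we may assume $f$ is not constant. By the open mapping theorem its compact image misses the unbounded components of the complement of its boundary curve. The part of the image in $1<|t|<2$ is therefore contained in the horizontal segments $\gamma_i$. By openness this part is empty, and the claim follows from connectedness.
\end{proof}

We recall two standard facts \cite[Sections 11 and 13]{Se}. Nonconstant holomorphic polygons in a surface are regular, and the rigid ones are the immersed polygons with convex corners. A constant polygon in a surface whose corners all have degree zero has an invertible linearized operator, and its orientation line is trivialized compatibly with gluing. Hence a pair consisting of one polygon of each kind is regular, and is counted in the same way as its nonconstant member.

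\section{Categories of line bundles}\label{bside}

For a complex manifold $Z$ let $D^b_{\mathrm{coh}}(Z)$ be the dg derived category of $\O_Z$-modules with bounded coherent cohomology. For the compact surface $S$ it is equivalent to $D^b\Coh S$ \cite[Proposition 5.2.1]{BV}. Let $\cT_0,\cT_\infty,\cT_U$ be the thick subcategories generated by $\cC_0,\cC_\infty,\cC_U$ on $U_0,U_\infty,U$.

\subsection{Open surfaces}
\begin{lemma}\label{Bample}
There are equivalences $\cD(\cC_\bullet)\simeq\cT_\bullet$, compatible with restriction.
\end{lemma}

\begin{proof}
We check that the full dg subcategory of $\cT_\bullet$ on the objects of $\cC_\bullet$ is ample, and apply Lemma~\ref{pres}. A line bundle of positive degree on the fibers of $\C\times E$ or $\C^*\times E$ has no higher direct images on the Stein base, so it has no higher cohomology. Passing to invariants gives the same on $D(m,k)$. This proves (i). A line bundle $M$ of degree at least two on $E'$ has two sections with no common zero, giving an exact sequence $0\to M^{-2}\to (M^{-1})^{\oplus2}\to\O\to0$. Pull it back by $\rho$, tensor with a given object, and let $\deg M$ grow. This proves (ii).
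\end{proof}

\subsection{Restrictions from the compact surface}
An arbitrary coherent sheaf on $U_0$ need not lie in $\cT_0$, because the number of its local generators can be unbounded. The compactness of $S$ rules this out.

\begin{prop}\label{gen}
Every $G\in D^b_{\mathrm{coh}}(S)$ restricts to objects of $\cT_0$ and $\cT_\infty$.
\end{prop}

\begin{proof}
By symmetry it is enough to treat $U_0=D(m,k)$. Let $\kappa:\C\times E\to U_0$ be the quotient map, and put $P=\kappa^*G$. Let $M$ be the pullback of an ample line bundle under $\nu:E\to E'$. The map $\kappa$ is the base change of $\nu$ along $\rho$, and $\nu_*M^a$ is a sum of line bundles. Hence $\kappa_*(\O\boxtimes M^a)$ is a sum of objects of $\cC_0$. As $G|_{U_0}$ is a summand of $\kappa_*P$, it suffices to show that $P$ lies in the thick subcategory generated by the bundles $\O\boxtimes M^a$, $a\in\Z$.

The powers of an ample line bundle split-generate the derived category of a smooth projective variety \cite[Theorem 4]{Or}. So the structure sheaf of the diagonal of $E\times E$ is split-generated by the bundles $M^a\boxtimes M^a$. Apply the corresponding integral transforms to $P$, relative to $\C$. We find that $P$ is split-generated by the objects $V_a\boxtimes M^a$, where
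\[ V_a=R\,\mathrm{pr}_{\C*}(P\otimes M^a). \]
By Grauert's theorem $V_a$ has bounded coherent cohomology. It remains to show that $V_a$ is split-generated by $\O_\C$.

The derived fiber of $V_a$ at $v$ is $R\Gamma(E,P_v\otimes M^a)$, where $P_v$ is the derived restriction of $P$ to $\{v\}\times E$. We claim that its total dimension is bounded independently of $v$. For $|v|\le1$ this holds because $V_a$ is locally a finite complex of free modules of finite rank. For $|v|\ge1$, let $P'$ be the pullback of $G$ to the cover $\C\times E$ of the other chart $U_\infty$. The curve $\{v\}\times E$ has the same image in $S$ as a curve $\{v'\}\times E$ with $|v'|\le1$, and the two are identified by a translation of $E$. The fiber in question is therefore
\[ R\Gamma(E,P'_{v'}\otimes t_y^*M^a) \]
for some translation $t_y$, $y\in E$. These complexes are the derived fibers of one object of $D^b_{\mathrm{coh}}(\C\times E)$ at the points $(v',y)$. These points range over a compact set, which proves the claim.

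Since $\C$ is a smooth curve, the claim gives an $r$ such that each stalk of each cohomology sheaf $\mathcal H$ of $V_a$ has at most $r$ generators. By the Weierstrass product theorem, the torsion subsheaf of $\mathcal H$ is $\bigoplus_{i=1}^r\O/(f_i)$ for nonzero entire functions $f_i$. The quotient is a vector bundle on $\C$, and so is trivial. Thus every $\mathcal H$, and with them $V_a$, is generated by $\O_\C$.
\end{proof}

\section{Mirror symmetry for the open surfaces}\label{opensec}

\subsection{Exact triangles of linear sections}
In this subsection we work over $\Lambda$.

\begin{prop}\label{koszul}
Let $L$ be a linear section of type $(m,k)$ and degree $md$, and let $r\ge2$. In $D^\pi\F((m,k),(m,-k))$ there is a distinguished triangle
\[ L''\to L'\oplus L'\to L\to L''[1], \]
where $L'$ and $L''$ are linear sections of degrees $m(d-r)$ and $m(d-2r)$.
\end{prop}

\begin{proof}
In the coordinates \eqref{coords}, a lift of $L$ is the product of the line $\psi=0$ with the line $p=-(d/m)u-\eta$. The deck group of $\R^4\to Y$ moves $\psi$ by multiples of $1/m$. The subgroup fixing $\psi$ acts on the $(u,p)$ plane as the lattice $m\Z\times\Z$. Let $\Sigma$ be the quotient of the plane by this lattice. Linear sections of degree $md$ thus correspond to lines $\lambda\subset\Sigma$ of class $(1,-d)$, with unitary local systems.

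We first find the triangle in $\Sigma$. By mirror symmetry for the two-torus (\cite[\S6]{AS}, \cite[Theorem A and Figure 1]{LP}), the split-closed Fukaya category of $\Sigma$ is equivalent to the derived category of the Tate curve. Under this equivalence suitable lines of class $(1,-j)$ correspond to the bundles $\O(jo)$, for a point $o$. Two sections of $\O(ro)$ without a common zero give an exact sequence
\[ 0\to\O\to\O(ro)^{\oplus2}\to\O(2ro)\to0, \]
hence a distinguished triangle of lines. Translations, integral shears, and twists by flat unitary line bundles on $\Sigma$ act on the Fukaya category. They are transitive on the lines under consideration and preserve differences of slopes. We obtain a triangle $\lambda''\to\lambda'\oplus\lambda'\to\lambda$ ending in the line that corresponds to $L$.

Let $L'',L',L$ be the corresponding sections. Perturb them as in Section~\ref{polygons}, with $B_i=\epsilon_iB$, where $B'$ increases strictly from $-1$ to $1$ on $[-1,1]$ and $B'(0)=0$. Choose the functions $g_i$ generically for each of the three objects, so that the perturbed lines in $\Sigma$ are transverse and have no triple points. Since $|\epsilon_i-\epsilon_j|<1/m$, two lifts can meet only if they lie over the same translate of the line $\psi=0$. After translating, all intersection points lie over $t=\psi=0$, and they have degree zero in the first factor.

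By Lemma~\ref{split} a polygon is a pair of polygons. The first has all its corners at the origin, so it has area zero by Stokes' theorem, and is constant. Thus all polygons are regular, and the directed category on the perturbations of $L'',L',L$ is the directed category on the perturbations of $\lambda'',\lambda',\lambda$. On both sides the continuation element spans the one-dimensional space $HF^0$ between two perturbations of one object. The localizations therefore agree, and the triangle carries over.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Lemma~\ref{pres} it suffices to show that $\F_0,\F_\infty,\F_U$ are ample. Condition (ii) follows by applying the localization functors to Proposition~\ref{koszul}. Floer generators have nonnegative degree, which is the first part of (i).

Suppose that $L,L'$ have degrees $md<m'd'$. We may compute the morphisms from $L$ to $L'$ with Hamiltonians depending only on $t$, whose difference is convex. In $\F_0$ and $\F_\infty$ the function $h-h'$ is then a positive multiple of $u^2$, plus a convex function of $t$, plus a linear function. In $\F_U$ it is a quadratic polynomial in which $s^2$ has the positive coefficient $(m'd'-md)/2$, and in which the coefficient of $t^2$ tends to infinity as we wrap. Its Hessian is thus eventually positive definite. In every case a cofinal family of Floer complexes is generated by minima, so the morphisms are concentrated in degree zero.
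\end{proof}

\subsection{The categories over $\C$}
Recall that $D^\pi\F_{\tau,\bullet}$ denotes $\cD(H^0\F_{\tau,\bullet})$.

\begin{cor}\label{open}
The localization functors on $H^0\F_{\tau,\bullet}$ induce functors on $D^\pi\F_{\tau,\bullet}$, and there is an equivalence of diagrams
\[ \bigl(D^\pi\F_{\tau,0}\to D^\pi\F_{\tau,U}\leftarrow D^\pi\F_{\tau,\infty}\bigr)\ \simeq\ \bigl(\cT_0\to\cT_U\leftarrow\cT_\infty\bigr). \]
Any diagram of ample $\C$-linear $A_\infty$ categories whose degree zero cohomology is the diagram $H^0\F_{\tau,\bullet}$, with its degree functions, has these as its split-closed derived categories.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{W1} combined with Lemma~\ref{Bample}. The second is Lemma~\ref{pres}.
\end{proof}

\begin{remark}
We have used Ward's analytic completion of the Floer complexes only in degree zero. The presentation supplies the completion in higher degree, and there it is not always described by decay of coefficients. For the classical Hopf surface, restrict to $U$ one bundle of degree one from each chart. The two bundles are isomorphic on the fiber over $z$ exactly when $z$ lies in one coset of $q^\Z$. The group $\Ext^1$ between them is the space of sections of a skyscraper sheaf on this coset, which is the full product $\prod_\Z\C$.
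\end{remark}

\section{Mirror symmetry for compact surfaces}\label{compact}

Until Section~\ref{algsec} we assume $n\neq0$, and we use the coordinates \eqref{coords} with $(m,k)=(1,0)$.

\subsection{Blocks and convergence}
By Theorem~\ref{W2}(b), $\F(\A)$ is quasi-equivalent to the orthogonal sum of its \emph{blocks}, the full subcategories with fixed $(c,\theta)$. Fix a block and a line bundle $\L$ with $\Phi_\A(\L)$ in it. By Theorem~\ref{W2}(a) and (c), the objects of the block are, up to shift,
\[ L_M=\Phi_\A(\L\otimes\pi^*M),\qquad M\in\Pic\X . \]

Take product representatives, perturbed as in Section~\ref{polygons}. They lift to $T^*(\R\times S^1)$ as graphs of forms $c\,ds+dh$, where $h$ is a function on $\R\times S^1$. Every polygon lifts to this cover. Lifts that use different representatives of $c$ modulo $\Z$ are disjoint, because the perturbations are small. By Stokes' theorem, the area of a polygon is therefore a signed sum of the critical values of the differences $h-h'$ at its corners. Polygons stay in a compact set \cite[\S5.1]{W}, and the Floer complexes have finite rank, so Gromov compactness shows that each $\mu^d$ is a finite sum.

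Rescaling each generator by the power of $T$ given by its critical value removes $T$ from all the structure constants. The continuation elements are multiples of classes defined over $\C$, since they lie in one-dimensional spaces. The block is thus obtained by extension of scalars from a $\C$-linear $A_\infty$ category, and this category is also its specialization at any $\tau$. We let $\F_\tau(\A)$ be the sum of these specializations, and work over $\C$ from now on.

\subsection{One quadrilateral}
\begin{lemma}\label{quad}
The object $L_M$ is a direct summand of the cone of a morphism
\[ L_{M(-1,-1)}\to L_{M(0,-1)}\oplus L_{M(-1,0)} . \]
\end{lemma}

\begin{proof}
Call these three objects $A,B_1,B_2$, and put $L=L_M$. We use the perturbations $L^3,A^2,B_1^1,B_2^1,L^0$. By Theorem~\ref{W2}(c), their arcs have lifts to the $(t,\phi_t)$ plane whose heights at the two ends are, relative to those of $A$,
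\[
\begin{array}{c|ccccc}
 & A^2 & B_2^1 & L^3 & B_1^1 & L^0\\ \hline
t\le-1 & -\epsilon_2 & -\epsilon_1 & \frac1{m_0}-\epsilon_3 & \frac1{m_0}-\epsilon_1 & \frac1{m_0}-\epsilon_0\\[2pt]
t\ge1 & \epsilon_2 & -\frac1{m_\infty}+\epsilon_1 & -\frac1{m_\infty}+\epsilon_3 & \epsilon_1 & -\frac1{m_\infty}+\epsilon_0
\end{array}
\]
We take all $\epsilon_i<1/\max(m_0,m_\infty)$. The arcs $B_2^1,L^3,B_1^1$ then have the same order at both ends, and we choose them disjoint. The arc $A^2$ starts below the other four and ends above them, and $L^0$ does the opposite. Let $A^2$ first cross $B_2^1,L^3,B_1^1$ once each, and then cross $L^0$. After this, let $L^0$ descend across $B_1^1,L^3,B_2^1$.

In the second factor use the circles $\phi_s=c+\delta_ig'(s)$, where the $\delta_i$ are small and increasing, and $g$ has one minimum and one maximum. Each crossing of arcs gives two generators, one over each critical point of $g$. Both are cocycles, because the two bigons between the circles cancel. Let
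\[ a_i\in CF^0(A^2,B_i^1),\qquad b_i\in CF^0(B_i^1,L^0),\qquad e\in CF^1(L^3,A^2) \]
be the generators over the minimum. A composition of nonzero maps of line bundles is nonzero. So by Theorem~\ref{W2}(c), both $\mu^2(b_i,a_i)$ are nonzero multiples of the degree zero generator at the crossing of $A^2$ and $L^0$. Rescale $b_2$ so that their sum is zero.

Let $C$ be the cone of $(a_1,a_2)$. Then $b=(b_1,b_2)$ is a closed morphism $C\to L^0$. The element $e$ is a closed morphism $L^3\to C$ of degree zero, since our lift of $L^3$ misses those of the $B_i^1$. Their composition is
\[ \pm\bigl(\mu^3(b_1,a_1,e)+\mu^3(b_2,a_2,e)\bigr)\in CF^0(L^3,L^0). \]
All four corners of a contributing polygon lie over the minimum of $g$. By Lemma~\ref{split} and Stokes' theorem, its second component is constant. Its first component has boundary on $L^3,A^2,B_i^1,L^0$, in this order. For each $i$ these arcs bound one embedded convex quadrilateral, with $A^2$ on the left and $L^0$ on the right. The arc $L^3$ is its bottom side for $i=1$ and its top side for $i=2$. The two quadrilaterals thus have opposite boundary orientations, and exactly one is the image of a holomorphic polygon.

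This polygon is regular. There are no broken polygons, since $L^3$ misses $B_i^1$ and the crossing of $A^2$ with $L^0$ lies outside both quadrilaterals. The count is therefore unchanged by a small perturbation of the complex structure. We conclude that $b\circ e$ is a nonzero element of the one-dimensional space $HF^0(L^3,L^0)$. It is a multiple of the continuation element, and so is invertible in $\F_\tau(\A)$.
\end{proof}

\subsection{The universal local system}
Let $R=\C[\xi^{\pm1}]$ and $\Gm=\operatorname{Spec}R$. Let $\cB\subset D^b\Coh(\X\times\Gm)$ be the thick subcategory generated by the algebraic sheaves $M\boxtimes\O_1$, where $\O_1$ is the skyscraper sheaf at $\xi=1$.

\begin{prop}\label{block}
The split-closed derived category of each block is equivalent to $\cB$, with $L_M$ corresponding to $M\boxtimes\O_1$.
\end{prop}

\begin{proof}
An $R$-module $V$ defines a local system on $Y$ through the map $s:Y\to S^1$. Since all sums in the block are finite, its construction applies equally to pairs $(L,V)$ with $V$ of any rank, as in \cite{Ab}. The Floer complex of two such pairs is the sum over intersection points $y$ of the spaces $\Hom_\C(V_y,V'_y)$. The boundary of a polygon is contractible in $Y$, so $(L,V)$ is functorial in both $L$ and the module $V$. In particular $L\mapsto(L,R)$ is an $A_\infty$ functor.

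Choose the perturbed arcs of $L$ and $L'$ so that their difference is monotone. The Floer complex is then a sum over the crossings $y$ of the arcs. The summand at $y$ is the two-term complex
\[ \Hom_\C(V,V')\to\Hom_\C(V,V'),\qquad f\mapsto\xi f\xi^{-1}-f, \]
starting in degree $|y|$; the two terms of the differential come from the two bigons. Hence
\[ H^*\hom((L,V),(L',V'))=\bigoplus_y\Ext_R^{*-|y|}(V,V'). \]

Let $\cA$ be the full subcategory on the objects $(L_M,R)$, to which we assign the degree of $M$. If $\deg M<\deg M'$, all crossings have degree zero. So $\cA$ satisfies (i). The formula also shows that the natural map from $H^0\hom(L_M,L_{M'})\otimes R$ to $H^0\cA$ is an isomorphism. By Theorem~\ref{W2}(c), $H^0\cA$ is thus the category of line bundles $M\boxtimes\O$ on $\X\times\Gm$.

We verify (ii). For $a,b>0$ the Koszul complex
\begin{equation}\label{kos}
M(-a,-b)\to M(0,-b)\oplus M(-a,0)\to M
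\end{equation}
defines a twisted complex $C$ over $\cA$. If $X\in\cA$ has sufficiently negative degree, then by (i) the morphisms from $X$ to $C$ are computed by the global sections of a very positive twist of \eqref{kos}, tensored with $R$. They therefore vanish. By repeated use of Lemma~\ref{quad} and the functor $L\mapsto(L,R)$, these objects $X$ split-generate $\cA$. Hence $C=0$. Letting $a$ and $b$ grow gives (ii).

The dg category of the line bundles $M\boxtimes\O$ is also ample: $H^1(\X,M)=0$ when $\deg M>0$, and \eqref{kos} is a short exact sequence. Lemma~\ref{pres} now embeds $D^\pi\cA$ in $D^b\Coh(\X\times\Gm)$, with $(L_M,R)\mapsto M\boxtimes\O$. Finally, the sequence $0\to R\xrightarrow{\xi-1}R\to\C\to0$ induces short exact sequences of Floer complexes. So $L_M=(L_M,\C)$ is the cone of $\xi-1$ on $(L_M,R)$, and it is sent to $M\boxtimes\O_1$.
\end{proof}

\subsection{Line bundles and points}
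\begin{proof}[Proof of Theorem~\ref{B}]
Line bundles on the Hopf surface $S$ are flat \cite[\S7.3]{W}, so they have degree zero on the fibers of $\pi$. Restricting a line bundle $\L'$ to the fibers gives a holomorphic map from the rational curve $\X$ to $\Pic^0E$, which must be constant. If its value is nontrivial, then $R\pi_*\L'=0$. If it is trivial, then $\L'\in\pi^*\Pic\X$. Thus the cosets of $\pi^*\Pic\X$ generate mutually orthogonal subcategories. By Theorem~\ref{W2}(c) they correspond to the blocks of $\F_\tau(\A)$. In view of Proposition~\ref{block}, it remains to identify the dg category of the bundles $\L\otimes\pi^*M$ with that of the sheaves $M\boxtimes\O_1$.

Let $\C[e]$ be the exterior algebra on a generator of degree one. It is quasi-isomorphic to $R\Hom_R(\C,\C)$. So by the K\"unneth formula and GAGA on $\X$, the sheaves $M\boxtimes\O_1$ form a dg category quasi-equivalent to the one with morphism complexes
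\[ \Omega^{0,*}(\X,M^{-1}M')\otimes\C[e]. \]
Choose a smooth function $f(r)$ equal to $-k_0r/m_0$ for $r\ll0$ and to $k_\infty r/m_\infty$ for $r\gg0$. The function $\log|x|+f(\log|z|)$ on $U$ is well defined up to additive constants, and near $D_0$ and $D_\infty$ it equals $\log|w|$. Applying $\bar\partial$ to it gives a smooth $\bar\partial$-closed $(0,1)$-form $\beta$ on $S$. This form generates $H^1(E,\O)$ on every fiber, so $R\pi_*\O_S=\O\oplus\O\beta[-1]$. The maps
\[ \Omega^{0,*}(\X,M^{-1}M')\otimes\C[e]\to\Omega^{0,*}\bigl(S,\pi^*(M^{-1}M')\bigr),\qquad \alpha+\alpha'e\mapsto\pi^*\alpha+\pi^*\alpha'\wedge\beta, \]
define a dg functor. It is a quasi-equivalence by the Leray spectral sequence. At each step the morphisms of degree zero have been identified with $H^0(\X,M^{-1}M')$ by means of $\Phi_\A$, so the resulting equivalence extends $\Phi_\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
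Call an object a \emph{brick} if its endomorphism algebra is $\C$. We first classify the bricks $X$ of $\cB$. Let $i:\X\to\X\times\Gm$ be the inclusion at $\xi=1$. The endomorphism $\xi-1$ of $X$ is nilpotent, because $X$ is supported on the image of $i$. It is therefore zero, and taking its cone gives
\[ X\oplus X[1]\cong i_*Li^*X . \]
As $\X$ is a smooth orbifold curve, $Li^*X$ is a sum of shifts of indecomposable sheaves $G$. Each $i_*G$ is indecomposable, so by the Krull--Schmidt theorem $X$ is a shift of one of them.

Every vector bundle on an orbifold line with at most two orbifold points is a sum of line bundles \cite[Theorem 3.1]{CF}. So $G$ is either one of countably many line bundles or a torsion sheaf supported at one point of $\X$. There are only countably many indecomposable torsion sheaves at each point. We conclude that all but countably many bricks of $\cB$ are supported at a single point of $\X$, and that each point supports only countably many.

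Suppose that $\Psi:D^b\Coh S\to D^\pi\F_\tau(\A)$ is fully faithful. The target is an orthogonal sum of copies of $\cB$. The line bundles $\L$ and the skyscraper sheaves $\O_y$, $y\in S$, are bricks, so each of their images lies in one copy. Since $\Hom(\L,\O_y)\neq0$ for all $\L$ and $y$, they all lie in the same copy.

There are uncountably many nonisomorphic line bundles, so some $\Psi(\L)$ is supported at a single point of $\X$. There are uncountably many $y$, so some $\Psi(\O_y)$ is supported at a different single point. Then $\Hom(\Psi(\L),\Psi(\O_y))=0$, which is a contradiction.
\end{proof}

\subsection{Algebraic surfaces}\label{algsec}
Now let $n=0$, so that $\A=((m,k),(m,-k))$. For a linear section $L$ of type $(m,k)$, let $L^+$ be its image under the flow of a function of $t$ whose derivative goes from $0$ to $-1/m$. This flow preserves the conditions \eqref{bc}. Let $\F'\subset\F(\A)$ be the full subcategory on all the $L$ and $L^+$, with $\deg L^+=\deg L$.

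\begin{prop}\label{alg}
Over $\Lambda$ we have $D^\pi\F'\simeq\cD(H^0\F')$. Over $\C$ we have $\cD(H^0\F'_\tau)\simeq D^b\Coh S$.
\end{prop}

\begin{proof}
Use the coordinates \eqref{coords}, and let $\lambda,\lambda'\subset\Sigma$ be the lines corresponding to $L,L'$. After perturbation, the arc of $L^+$ misses all translates of the arc of $L'$. The arc of $L$ crosses two translates of the arc of $(L')^+$, in degree zero. These differ by a deck transformation that moves $\psi$ by $1/m$ and $p$ by $a/m$, where $ka\equiv1\pmod m$. By Lemma~\ref{split},
\begin{gather*}
HF^*(L,L')=HF^*(L^+,(L')^+)=HF^*_\Sigma(\lambda,\lambda'),\qquad HF^*(L^+,L')=0,\\
HF^*(L,(L')^+)=HF^*_\Sigma(\lambda,\lambda')\oplus HF^*_\Sigma(\lambda,\lambda'+a/m).
\end{gather*}
A triangle is a pair of triangles in the two factors. In the first factor it has a continuation element as one input, so the products are those of $\Sigma$. This description gives (i). Condition (ii) follows from Proposition~\ref{koszul} and its image under the flow. Lemma~\ref{pres} gives the first statement.

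The surface $S$ is the quotient of $\P^1\times E$ by the $m$th roots of unity, so $\rho$ extends to a $\P^1$-bundle $S\to E'$. Considering the invariant functions $vw^ag(w^m)$ shows that $\rho_*\O(D_\infty)=\O\oplus N$, where $N$ is the line bundle of degree zero on $E'=\C^*/q^{m\Z}$ with multiplier $q^{-a}$. The functor of Polishchuk--Zaslow \cite{PZ} identifies the lines in $\Sigma$, and their products in degree zero, with line bundles on $E'$. Under it, translation of $p$ by $a/m$ becomes tensor product with $N^{\pm1}$. The sign does not matter, as $\P(\O\oplus N)\cong\P(\O\oplus N^{-1})$.

Thus $H^0\F'_\tau$ is the category of the line bundles $\rho^*M$ and $\rho^*M(D_\infty)$, $M\in\Pic E'$. These bundles generate $D^b\Coh S$ by the projective bundle formula. Their dg category satisfies (i) by the projection formula, and (ii) by the exact sequences in the proof of Lemma~\ref{Bample}. Apply Lemma~\ref{pres} once more.
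\end{proof}

\section{Diagrams of categories}\label{diagrams}

\subsection{Gluing}
\begin{proof}[Proof of Theorem~\ref{A}]
Complexes of $\O$-modules satisfy descent for the open cover $S=U_0\cup U_\infty$, and having bounded coherent cohomology can be checked on this cover. Restriction is therefore an equivalence
\[ D^b_{\mathrm{coh}}(S)\simeq D^b_{\mathrm{coh}}(U_0)\times_{D^b_{\mathrm{coh}}(U)}D^b_{\mathrm{coh}}(U_\infty). \]
The categories $\cT_\bullet$ are full subcategories of the three terms on the right. Hence $\cT_0\times_{\cT_U}\cT_\infty$ is the full subcategory of $D^b_{\mathrm{coh}}(S)$ on the complexes whose restrictions lie in $\cT_0$ and $\cT_\infty$. By Proposition~\ref{gen} these are all the complexes. Corollary~\ref{open} now gives
\[ D^b\Coh S\simeq\cT_0\times_{\cT_U}\cT_\infty\simeq D^\pi\F_{\tau,0}\times_{D^\pi\F_{\tau,U}}D^\pi\F_{\tau,\infty}. \]
The statement about line bundles is the compatibility with $\Phi_\A$ in Theorem~\ref{W1}.
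\end{proof}

\begin{eg}[Hopf surface]
For $\A=((1,0),(1,1))$ we have $\X=\P^1$ and $\Pic S=\C^*$. The blocks of $\F_\tau(\A)$ are indexed by $\C^*/q^\Z$. Each is generated by two sections, whose endomorphism algebra is formal and equals the path algebra of the Kronecker quiver tensored with $\C[e]$. In particular the abstract category $D^\pi\F_\tau(\A)$ does not depend on $\tau$.

A point $y=(z_0,x_0)$ of $U$ is cut out in $U_0=\C\times E$ by $z-z_0$ and a theta function of degree one. So $\O_y$ corresponds in $D^\pi\F_{\tau,0}$ to the Koszul complex on two linear sections of degree $-1$ and two of degree $0$, and likewise in $D^\pi\F_{\tau,\infty}$. Each section of degree $-1$ satisfies just one of the two conditions \eqref{bc}. The two complexes become isomorphic in $D^\pi\F_{\tau,U}$, and together they form the mirror of the point.
\end{eg}

\end{document}
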